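\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{paralist}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=magenta]{hyperref}

\newcommand\Defn[1]{\textbf{#1}}
\renewcommand\emptyset{\varnothing}
\newcommand\Z{\mathbb{Z}}
\newcommand\Znn{\Z_{\ge0}}
\newcommand\kk{\mathbf{k}}
\newcommand\tp{\widetilde{\partial}}
\newcommand\tH{\widetilde{H}}
\newcommand\M{\mathrm{M}}
\newcommand\F{\mathcal{F}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\lk}{lk}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\title{Face numbers of relative simplicial complexes of given depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

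\begin{abstract}
We characterize the $h$-vectors of Cohen--Macaulay relative simplicial complexes on a ground set of fixed size and show that all of them are attained by shellable relative complexes. Codenotti, Katth\"an, and Sanyal had treated the subclass of fully Cohen--Macaulay relative complexes. More generally, we characterize for every $t$ the $f$-vectors of relative complexes of depth at least $t$, as well as the Hilbert functions of quotients of homogeneous ideals of depth at least $t$.

We also prove that $\max(1,d-2)$ new vertices suffice to make a proper Cohen--Macaulay relative complex of dimension $d-1$ fully Cohen--Macaulay, and that this is optimal for every $d$. Two conjectures of the same authors therefore hold precisely for $d \le 3$. On the level of $h$-vectors, one new vertex is always enough.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Gamma \subseteq \Delta \subseteq 2^{[n]}$ be simplicial complexes, where $[n] := \{1,\dots,n\}$. The family $\Psi = \Delta \setminus \Gamma$ is a \Defn{relative simplicial complex} on the ground set $[n]$, and the pair $(\Delta,\Gamma)$ is a \Defn{presentation} of it. We call $\Psi$ \Defn{proper} if $\emptyset \notin \Psi$; otherwise it is an ordinary simplicial complex. If the largest faces of $\Psi$ have $d$ elements, then $\dim\Psi = d-1$, and the \Defn{$\boldsymbol f$-vector} $f(\Psi) = (f_{-1},\dots,f_{d-1})$ lists the numbers $f_{k-1}$ of faces with $k$ elements. The \Defn{$\boldsymbol h$-vector} $h(\Psi) = (h_0,\dots,h_d)$ is given by $\sum_k h_k z^k = \sum_k f_{k-1}z^k(1-z)^{d-k}$.

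Fix a field $\kk$ and put $S := \kk[x_1,\dots,x_n]$. Following Stanley~\cite{Sta87}, one studies $\Psi$ through the module $\M[\Psi] := I_\Gamma/I_\Delta$, where $I_\Delta \subseteq I_\Gamma \subseteq S$ are the Stanley--Reisner ideals. This module does not depend on the presentation. Its depth is the \Defn{depth} of $\Psi$, and $\Psi$ is \Defn{Cohen--Macaulay} (CM) if the depth equals $d$. This paper answers the following question.
\begin{center}
\it What are the $h$-vectors of proper Cohen--Macaulay relative complexes on $[n]$?
\end{center}

To describe what is known, let $k \ge 1$ and write $r \in \Znn$ in the unique form $r = \sum_{i=j}^k \binom{r_i}{i}$ with $r_k > \dots > r_j \ge j \ge 1$, the sum being empty for $r=0$. Put
\[
\partial^k(r) \ := \ \sum_{i=j}^k \binom{r_i}{i+1}
\qquad\text{and}\qquad
\tp^k(r) \ := \ \sum_{i=j}^k \binom{r_i+1}{i+1} \ = \ r + \partial^k(r) \, .
\]
By the Kruskal--Katona theorem~\cite{Kru63,Kat68}, every simplicial complex satisfies $f_k \le \partial^k(f_{k-1})$ for $k \ge 1$. An \Defn{$\boldsymbol M$-sequence} is a sequence of non-negative integers with $c_0 = 1$ and $c_{k+1} \le \tp^k(c_k)$ for $k \ge 1$. Macaulay~\cite{Mac27} proved that the $M$-sequences are the Hilbert functions of standard graded algebras, and Stanley~\cite{Sta77} showed that the $h$-vectors of $(d-1)$-dimensional CM complexes on $[n]$ are the $M$-sequences $(h_0,\dots,h_d)$ with $h_1 \le n-d$.

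The relative case was taken up by Codenotti, Katth\"an, and Sanyal~\cite{CKS}, who characterized the $f$-vectors of all proper relative complexes on $[n]$. For $h$-vectors they needed an additional hypothesis. They call $\Psi$ \Defn{fully Cohen--Macaulay} on $[n]$ if it has a presentation on $[n]$ in which $\Delta$, $\Gamma$, and $\Psi$ are CM and $\dim \Gamma = \dim\Psi$. By~\cite[Thm.~2]{CKS}, the $h$-vectors of such complexes are the non-negative differences $a-b$ of two $M$-sequences with $a_1 \le n-d$. For general CM relative complexes they obtained only a necessary condition~\cite[Cor.~3]{CKS}: the $h$-vector is that of a fully CM relative complex on $[n+d]$.

\begin{ex}\label{ex:top}
The family of all $d$-subsets of $[n]$ is a CM relative complex with $h = (0,\dots,0,\binom{n}{d})$. No fully CM relative complex on $[n]$ has this $h$-vector, since there is no $d$-set left for $\Gamma$.
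\end{ex}

Our first theorem removes the additional hypothesis. It turns out that one has to replace $b$ by its sequence of first differences. Shifted and shellable complexes are defined in Section~\ref{sec:shifted}.

\begin{thm}\label{thm:CM}
Let $1 \le d \le n$ and let $h = (0,h_1,\dots,h_d) \in \Znn^{d+1}$ be non-zero. The following are equivalent:
\begin{enumerate}[\rm (a)]
\item $h = h(\Psi)$ for a CM relative complex $\Psi$ on $[n]$;
\item $h = h(\Psi)$ for a shellable relative complex $\Psi = (\Delta,\Gamma)$ on $[n]$ with $\Delta$ and $\Gamma$ shifted;
\item There are $M$-sequences $(a_0,\dots,a_d)$ and $(b_0,\dots,b_d)$ with $a_1 \le n-d$ and
\[
h_k \ = \ a_k - (b_k - b_{k-1}) \qquad \text{for } 1 \le k \le d \, ;
\]
\item The recursion that starts with $a_1 := n-d$ and $b_1 := n-d+1-h_1$ and continues with
\begin{align*}
a_{k+1} &\ := \ \min\bigl(\tp^k(a_k),\ h_{k+1} + \partial^k(b_k)\bigr), \\
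b_{k+1} &\ := \ a_{k+1} - h_{k+1} + b_k
\end{align*}
yields $b_k \ge 0$ for all $1 \le k \le d$.
\end{enumerate}
\end{thm}

Here and below, a recursion is abandoned as soon as some $b_k$ is negative.

Theorem~\ref{thm:CM} is the extreme case of a result for every depth. Given $f = (f_{-1},\dots,f_{d-1})$ and $0 \le t \le d$, define $h^{(t)}(f) = (h^{(t)}_0,\dots,h^{(t)}_d)$ by
\begin{equation}\label{eq:ht}
\sum_{k=0}^d h^{(t)}_k z^k \ = \ \sum_{k=0}^t f_{k-1}z^k(1-z)^{t-k} \ + \sum_{k=t+1}^d f_{k-1}z^k \, .
\end{equation}
The map $f \mapsto h^{(t)}(f)$ is linear and invertible. For $f = f(\Psi)$, it records the $h$-vector of the skeleton $\Psi_{\le t} := \{\sigma\in\Psi : |\sigma| \le t\}$ followed by the remaining face numbers. With $n$ fixed, we call $(c_0,\dots,c_d) \in \Znn^{d+1}$ \Defn{$\boldsymbol s$-admissible} if $c_0 = 1$, $c_1 \le n-s$, and
\[
c_{k+1} \le \tp^k(c_k) \quad \text{for } 1 \le k \le s, \qquad\quad
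c_{k+1} \le \partial^k(c_k) \quad \text{for } k > s .
\]

\begin{thm}\label{thm:depth}
Let $1 \le t \le d \le n$, let $f = (0,f_0,\dots,f_{d-1}) \in \Znn^{d+1}$ with $f_{d-1} > 0$, and put $h := h^{(t)}(f)$. The following are equivalent:
\begin{enumerate}[\rm (a)]
\item $f = f(\Psi)$ for a relative complex $\Psi$ on $[n]$ of depth at least $t$;
\item $f = f(\Psi)$ for a relative complex $\Psi = (\Delta,\Gamma)$ on $[n]$ such that $\Delta$ and $\Gamma$ are shifted and $\Psi_{\le t}$ is either empty or shellable of dimension $t-1$;
\item $h$ is non-negative, and there are a $t$-admissible sequence $a$ and a $(t-1)$-admissible sequence $b$ with
\[
h_k = a_k - (b_k - b_{k-1}) \quad\text{for } 1 \le k \le t, \qquad\quad h_k = a_k - b_k \quad\text{for } t < k \le d \, ;
\]
\item $h$ is non-negative, and the recursion that starts with $a_1 := n-t$ and $b_1 := n-t+1-h_1$ and continues with
\begin{align*}
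a_{k+1} &\ := \ \begin{cases}
\min\bigl(\tp^k(a_k),\ h_{k+1} + \partial^k(b_k)\bigr) & \text{if } k \le t,\\
\min\bigl(\partial^k(a_k),\ h_{k+1} + \partial^k(b_k)\bigr) & \text{if } k > t,
\end{cases}\\
b_{k+1} &\ := \ \begin{cases}
a_{k+1} - h_{k+1} + b_k & \text{if } k < t,\\
a_{k+1} - h_{k+1} & \text{if } k \ge t
\end{cases}
\end{align*}
yields $b_k \ge 0$ for all $1 \le k \le d$.
\end{enumerate}
\end{thm}

In particular, the answer does not depend on $\kk$. The case $t=d$ is Theorem~\ref{thm:CM}. Every non-empty proper relative complex has positive depth, so the case $t=1$ is a form of the relative Kruskal--Katona theorem~\cite[Thm.~1]{CKS}. For ordinary simplicial complexes, an interpolation between the theorems of Kruskal--Katona and Stanley was given by Bj\"orner~\cite{Bjo96}. Our admissible sequences should be seen as a version of his conditions, although we do not use his result.

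We construct the complexes in~(b) in Section~\ref{sec:shifted} and prove the necessity of the numerical conditions in Section~\ref{sec:depth}. There we also determine the Hilbert functions of quotients $I/J$ of homogeneous ideals with $\depth I/J \ge t$ (Corollary~\ref{cor:ideals}). Without a condition on the depth this is~\cite[Cor.~7]{CKS}.

Section~\ref{sec:fully} measures the distance between CM and fully CM. By~\cite[Thm.~9]{CKS}, a proper CM relative complex of dimension $d-1$ becomes fully CM once $d$ elements are added to the ground set, and~\cite[Conj.~1]{CKS} predicts that one element suffices. We determine the exact number.

\begin{thm}\label{thm:vertices}
Let $d \ge 1$ and $e := \max(1,d-2)$. Every proper CM relative complex of dimension $d-1$ on $[n]$ is fully CM on $[n+e]$. For some $n$, there is a proper shellable relative complex of dimension $d-1$ on $[n]$ that is not fully CM on $[n+e-1]$ over any field.
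\end{thm}

So the conjecture is true for $d \le 3$ and false for every $d \ge 4$. We will see that the same holds for the stronger~\cite[Conj.~2]{CKS}. Nevertheless, the bound on $h$-vectors that these conjectures were meant to provide is correct in all dimensions.

\begin{cor}\label{cor:one}
The $h$-vector of a proper CM relative complex on $[n]$ is the $h$-vector of a fully CM relative complex on $[n+1]$.
\end{cor}

By Example~\ref{ex:top}, one cannot replace $n+1$ by $n$.

\section{\texorpdfstring{$f$}{f}-vectors of shifted relative complexes}\label{sec:shifted}

We compare $k$-subsets of the positive integers in two ways. The \emph{componentwise} order compares their $i$-th smallest elements for all $i$. It is refined by the \emph{reverse lexicographic} order, in which $F$ precedes $G$ if the largest element of their symmetric difference lies in $G$. A family of sets is \Defn{shifted} if it is closed under going down in the componentwise order. Equivalently, it is closed under replacing an element $v>1$ of a set by $v-1$ whenever $v-1$ is not already present.

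Let $C_k(r)$ be the family of the first $r$ sets of size $k$ in reverse lexicographic order; in particular $C_0(1) = \{\emptyset\}$. These families are shifted. We write $F \pm j := \{v \pm j : v \in F\}$ and $\widehat{G} := G \setminus\{\min G\}$. For $k \ge 1$ and $|G| = k+1$ we have the standard equivalences
\begin{align}
G \in C_{k+1}(\partial^k(r)) \quad &\Longleftrightarrow \quad \widehat{G} \in C_k(r), \label{eq:KK}\\
G \in C_{k+1}(\tp^k(r)) \quad &\Longleftrightarrow \quad \widehat{G} - 1 \in C_k(r). \label{eq:Mac}
\end{align}
Indeed, $G \mapsto \widehat G$ weakly preserves the reverse lexicographic order, so both conditions on the right define initial segments. The family $C_k(r)$ is the disjoint union of the blocks $\{A \cup \{r_{i+1}+1,\dots,r_k+1\} : A \subseteq [r_i],\ |A| = i\}$, and the $i$-th block accounts for $\binom{r_i}{i+1}$ sets $G$ in~\eqref{eq:KK} and for $\binom{r_i+1}{i+1}$ sets in~\eqref{eq:Mac}. It follows that $\partial^k$ and $\tp^k$ are weakly increasing.

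We begin with the numerical part of Theorem~\ref{thm:depth}. The greedy recursion in~(d) is modeled on that of~\cite[Thm.~6]{CKS}. Its solution has an extra property, which will make our two complexes nested.

\begin{lem}\label{lem:greedy}
Conditions {\rm(c)} and {\rm(d)} of Theorem~\ref{thm:depth} are equivalent. If they hold, then the sequences $a,b$ of {\rm(d)}, with $a_0 := b_0 := 1$, satisfy {\rm(c)}, and for $1 \le k \le t$
\begin{equation}\label{eq:key}
F \in C_k(b_k) \ \text{ and } \ 1 \notin F \qquad \Longrightarrow \qquad F - 1 \in C_k(a_k) \, .
\end{equation}
\end{lem}

\begin{proof}
Put $\varepsilon_k := 1$ for $k < t$ and $\varepsilon_k := 0$ for $k \ge t$. The equations in~(c) say that $b_{k+1} = a_{k+1} - h_{k+1} + \varepsilon_k b_k$ for $k \ge 0$. For $k \ge 1$, admissibility of $b$ requires $b_{k+1} \le \varepsilon_k b_k + \partial^k(b_k)$, which is then equivalent to $a_{k+1} \le h_{k+1} + \partial^k(b_k)$. The bound $b_1 \le n-t+1$ follows from $a_1 \le n-t$ and $h_1 \ge 0$. Hence~(c) asks for non-negative sequences that satisfy these equations, and in which $a_1 \le n-t$ and each $a_{k+1}$ is \emph{at most} the minimum displayed in~(d). So if~(d) holds, its sequences satisfy~(c). Conversely, all expressions in~(d) are weakly increasing in $a_k$, $b_k$, and $a_{k+1}$. By induction on $k$, the sequences of~(d) dominate any pair that satisfies~(c), and so they are non-negative.

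We prove~\eqref{eq:key} by induction. For $k=1$ it follows from $b_1 \le a_1+1$. Let $1 \le k<t$ and let $G \in C_{k+1}(b_{k+1})$ with $1 \notin G$. Put $E := G-1$ and $F := \widehat E = \widehat G - 1$. As $b_{k+1} \le \tp^k(b_k)$, we get $F \in C_k(b_k)$ from~\eqref{eq:Mac}, and thus $E \in C_{k+1}(\partial^k(b_k))$ from~\eqref{eq:KK}. Since $1 \notin F$, induction gives $F-1 \in C_k(a_k)$, and thus $E \in C_{k+1}(\tp^k(a_k))$ by~\eqref{eq:Mac}. Finally, $h_{k+1} \ge 0$ implies $a_{k+1} \ge \min(\tp^k(a_k),\partial^k(b_k))$. Hence $E \in C_{k+1}(a_{k+1})$.
\end{proof}

A relative complex $\Psi$ is \Defn{shellable} if its facets all have the same size and can be ordered as $\sigma_1,\dots,\sigma_m$ such that, for each $i$, the faces of $\Psi$ that lie in $\sigma_i$ but in no earlier facet have a unique minimal element $R(\sigma_i)$. In that case $\Psi$ is CM over every field and $h_k(\Psi)$ is the number of facets with $|R(\sigma_i)| = k$; see~\cite[Sect.~III.7]{Sta96}. For void $\Gamma$ the next lemma is well known~\cite{BW97}.

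\begin{lem}\label{lem:shell}
Let $\Gamma \subsetneq \Delta$ be shifted complexes, where $\Gamma$ may be void. Suppose that all facets of $\Delta$ have $t$ elements and that all facets of $\Gamma$ have at least $t-1$ elements. Then $\Psi = (\Delta,\Gamma)$ is shellable of dimension $t-1$. If $j \ge 0$ is maximal with $[j] \subseteq \sigma$, then
\[
R(\sigma) \ = \ (\sigma \setminus [j]) \ \cup \ \{ v \in [j] : \sigma\setminus\{v\} \in \Gamma \} \, .
\]
\end{lem}

\begin{proof}
For $s \ge |\tau|$, let $\tau^s$ be obtained from $\tau$ by adding the $s - |\tau|$ smallest positive integers not in $\tau$. This is the componentwise smallest $s$-set containing $\tau$. So if $\tau$ lies in an $s$-element face of a shifted complex, then $\tau^s$ is a face.

Order the facets of $\Delta$ reverse lexicographically. The first facet containing $\tau \in \Delta$ is $\tau^t$, and $\tau^t = \sigma$ holds if and only if $\sigma\setminus[j] \subseteq \tau \subseteq \sigma$. The facets of $\Psi$ are the facets of $\Delta$ outside $\Gamma$, and no other facet of $\Delta$ contains a face of $\Psi$. It therefore suffices to show, for $\sigma \notin \Gamma$ and $\tau^t = \sigma$, that $\tau \in \Gamma$ if and only if $R(\sigma) \not\subseteq \tau$.

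If $v \in R(\sigma)\setminus\tau$, then $v \in [j]$ and $\tau \subseteq \sigma\setminus\{v\} \in \Gamma$. Conversely, if $\tau \in \Gamma$, then $\tau \neq \sigma$ and $\tau^{t-1} \in \Gamma$. We have $\tau^{t-1} = \sigma\setminus\{v\}$ for some $v \in [j]\setminus\tau$, and this $v$ belongs to $R(\sigma)$.
\end{proof}

Let $0 \le s \le d \le n$ and let $c = (c_0,\dots,c_d)$ be $s$-admissible. Consider the family of $s$-sets
\[
\F_s(c) \ := \ \bigl\{ [s-k] \cup (F + s-k+1) \ : \ 0 \le k \le s,\ F \in C_k(c_k) \bigr\} \, .
\]
This is the construction of Bj\"orner, Frankl, and Stanley~\cite{BFS}; that it produces shifted families was observed in~\cite{ABG}. Let $K_s(c)$ consist of all subsets of members of $\F_s(c)$, together with the members of $C_k(c_k)$ for $s < k \le d$.

\begin{prop}\label{prop:K}
The family $K_s(c)$ is a shifted simplicial complex on $[n]$. Its skeleton $K_s(c)_{\le s}$ is shellable with set of facets $\F_s(c)$, and $h^{(s)}(f(K_s(c))) = c$.
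\end{prop}

\begin{proof}
Admissibility gives $c_k \le \binom{n-s+k-1}{k}$ for $1 \le k \le s+1$, and then $c_k \le \binom nk$ for $k>s$. So all sets lie in $[n]$.

Let $\sigma = [s-k] \cup (F+s-k+1) \in \F_s(c)$ and replace an element $v>1$ of $\sigma$ by $v-1 \notin \sigma$. If $v > s-k+2$, this only replaces $F$ by an earlier set. Otherwise $v = s-k+2$ and $1 \in F$, and the result is $[s-k+1] \cup ((\widehat F - 1) + s-k+2)$. This set lies in $\F_s(c)$, because $\widehat F - 1 \in C_{k-1}(c_{k-1})$ by~\eqref{eq:Mac} (or trivially, if $k=1$). Thus $\F_s(c)$ is shifted, and hence so is $K_s(c)$.

Now let $G \in C_{k+1}(c_{k+1})$ with $k \ge s$. If $k>s$, then $\widehat G \in C_k(c_k)$ by~\eqref{eq:KK}. If $k=s$, then $\widehat G - 1 \in C_s(c_s)$ by~\eqref{eq:Mac} (or trivially, if $s=0$), so that $\widehat G \in \F_s(c)$. Every $k$-subset of $G$ is componentwise at most $\widehat G$. Therefore $K_s(c)$ is a simplicial complex.

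By Lemma~\ref{lem:shell} with void $\Gamma$, the skeleton is shellable, and the facet $\sigma$ above has $|R(\sigma)| = k$. So the skeleton has $h$-vector $(c_0,\dots,c_s)$, which proves the last claim.
\end{proof}

We need two elementary facts about $\M[\Psi]$, where $\Psi$ need not be proper. It has a basis of the monomials whose support lies in $\Psi$. Adding the faces one at a time in order of decreasing size, we obtain a filtration by graded submodules with successive quotients
\begin{equation}\label{eq:filt}
\kk[x_i : i \in \sigma](-|\sigma|), \qquad \sigma \in \Psi .
\end{equation}
In particular, the Hilbert series is $\Hilb(\M[\Psi]) = \sum_k f_{k-1}z^k/(1-z)^k$. Comparison with~\eqref{eq:ht} gives
\begin{equation}\label{eq:coeff}
h^{(t)}_k \ = \ \text{coefficient of $z^k$ in } (1-z)^t\Hilb(\M[\Psi]) \qquad \text{for } k \le t+1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:depth}: {\rm(d)} $\Longrightarrow$ {\rm(b)} $\Longrightarrow$ {\rm(a)}]
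Let $a$ and $b$ be the sequences of~(d). By Lemma~\ref{lem:greedy} and Proposition~\ref{prop:K}, we can form the shifted complexes
\[
\Delta \ := \ K_t(a) \qquad\text{and}\qquad \Gamma \ := \ K_{t-1}(b) \, .
\]
To see that $\Gamma \subseteq \Delta$, we show by induction on $k$ that
\begin{equation}\label{eq:claim}
[t-k] \cup (F + t-k) \ \in \ \F_t(a) \qquad \text{for } 0 \le k \le t \text{ and } F \in C_k(b_k) .
\end{equation}
For $k=0$ the set is $[t]$, which lies in $\F_t(a)$. Let $k \ge 1$. If $1 \notin F$, then~\eqref{eq:claim} follows from~\eqref{eq:key}. If $1 \in F$, then $\widehat F - 1 \in C_{k-1}(b_{k-1})$ by~\eqref{eq:Mac} (or trivially, if $k=1$). The set in~\eqref{eq:claim} then equals $[t-k+1] \cup ((\widehat F - 1) + t-k+1)$, and induction applies.

Each member $[t-1-k] \cup (F+t-k)$ of $\F_{t-1}(b)$ is contained in one of the sets~\eqref{eq:claim}. The case $k=t$ of~\eqref{eq:claim} says that $C_t(b_t) \subseteq \Delta$. For $k>t$ we have $a_k - b_k = h_k \ge 0$ and hence $C_k(b_k) \subseteq C_k(a_k)$. Thus $\Gamma \subseteq \Delta$.

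Put $\Psi := (\Delta,\Gamma)$. We have $h^{(t)}(f(\Delta)) = a$ and $h^{(t-1)}(f(\Gamma)) = b$. By~\eqref{eq:coeff} and~\eqref{eq:ht}, the $k$-th entry of $h^{(t)}(f(\Gamma))$ is $1$ for $k=0$, is $b_k - b_{k-1}$ for $1 \le k \le t$, and is $b_k$ for $k>t$. Hence $h^{(t)}(f(\Psi)) = h$, that is, $f(\Psi) = f$. If $\Psi_{\le t}$ is not empty, then Lemma~\ref{lem:shell} applies to $(\Delta_{\le t},\Gamma_{\le t})$. This proves~(b).

For (b) $\Longrightarrow$ (a), consider the kernel of the surjection $\M[\Psi] \to \M[\Psi_{\le t}]$. It is filtered by the modules~\eqref{eq:filt} with $|\sigma| > t$, and these have depth greater than $t$. The module $\M[\Psi_{\le t}]$ is zero or CM of dimension $t$. Since the depth of an extension is at least the minimum of the two depths, $\depth \M[\Psi] \ge t$.
\end{proof}

\begin{ex}
Let $n=5$, $t=d=3$, and $h = (0,1,4,3)$. The recursion gives $a = (1,2,3,3)$ and $b = (1,2,1,1)$. The facets of $\Delta$ are all $3$-subsets of $[5]$ other than $\{3,4,5\}$, and those of $\Gamma$ are $\{1,2,3\}$ and $\{1,4\}$. A fully CM relative complex of dimension $2$ on $[5]$ has $h_2 \le 3$, so it cannot have this $h$-vector.
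\end{ex}

\section{\texorpdfstring{$f$}{f}-vectors and Hilbert functions of given depth}\label{sec:depth}

Extending $\kk$ affects neither depths nor Hilbert functions, so in proving necessity we may assume that $\kk$ is infinite. The argument of~\cite{CKS} reduces the sequence $0 \to \M[\Psi] \to \kk[\Delta] \to \kk[\Gamma] \to 0$ modulo a full system of parameters, and uses that $\Gamma$ is CM to keep it exact. The point of the next proof is that, without any assumption on $\Gamma$, exactness can fail only in the last step.

\begin{prop}\label{prop:hilb}
Let $J \subsetneq I \subsetneq S$ be homogeneous ideals with $\depth I/J \ge t \ge 1$, and write $(1-z)^t\Hilb(I/J) = \sum_k h_kz^k$. Then all $h_k$ are non-negative, and there are $M$-sequences $(a_k)_{k\ge0}$ and $(b_k)_{k \ge 0}$ with $a_1 \le n-t$ and $h_k = a_k - (b_k - b_{k-1})$ for all $k \ge 1$.
\end{prop}

\begin{proof}
Let $\theta_1,\dots,\theta_t$ be generic linear forms. Put $M := I/J$ and, for $0 \le r \le t$,
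\[
M_{(r)} := M/\langle\theta_1,\dots,\theta_r\rangle M, \qquad
I_{(r)} := I + \langle\theta_1,\dots,\theta_r\rangle, \qquad
J_{(r)} := J + \langle\theta_1,\dots,\theta_r\rangle .
\]
By genericity, $\theta_r$ is a non-zerodivisor on $M_{(r-1)}$. It also avoids the non-maximal associated primes of $S/I_{(r-1)}$, so its kernel on this ring has finite length. We get $h_k = \dim_\kk (M_{(t)})_k \ge 0$.

We claim that
\[
0 \ \to \ M_{(r)} \ \to \ S/J_{(r)} \ \to \ S/I_{(r)} \ \to \ 0
\]
is exact for $0 \le r \le t-1$. This is clear for $r=0$. If it holds for $r-1$, apply the snake lemma to multiplication by $\theta_r$. It gives exactness except possibly on the left, and it shows that the kernel of $M_{(r)} \to S/J_{(r)}$ is a quotient of the kernel of $\theta_r$ on $S/I_{(r-1)}$. So the former kernel has finite length. As $\theta_{r+1}$ is a non-zerodivisor on $M_{(r)}$, it vanishes.

Thus $N := M_{(t-1)}$ is a non-zero proper ideal of $A := S/J_{(t-1)}$, and $A/N = S/I_{(t-1)}$. Let $T \subseteq A$ be the homogeneous ideal of the elements killed by some power of $\theta_t$. Then $\theta_t$ is a non-zerodivisor on $A/T$ and $N \cap T = 0$; in particular $T \ne A$. Define
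\begin{equation}\label{eq:ab}
a_k \ := \ \dim_\kk \bigl(A/(T + \theta_tA)\bigr)_k \qquad\text{and}\qquad b_k \ := \ \dim_\kk \bigl(A/(T+N)\bigr)_k \, .
\end{equation}
Both are $M$-sequences by Macaulay's theorem, and $a_1 \le n-t$ because the $\theta_i$ are linearly independent. The exact sequence $0 \to N \to A/T \to A/(T+N) \to 0$ now gives
\[
\sum_k h_kz^k \ = \ (1-z)\Hilb(N) \ = \ \sum_k a_kz^k \ - \ (1-z)\sum_k b_kz^k \, . \qedhere
\]
\end{proof}

For relative complexes, these two $M$-sequences have to be joined to the Kruskal--Katona inequalities for the large faces. This is done by the following lemma, versions of which are familiar from algebraic shifting~\cite{Kal02}.

\begin{lem}\label{lem:koszul}
Let $\Sigma \subseteq 2^{[n]}$ be a simplicial complex, let $0 \le r \le n$, and let $\theta_1,\dots,\theta_r$ be generic linear forms. Then $\kk[\Sigma]/\langle\theta_1,\dots,\theta_r\rangle$ has dimension $f_r(\Sigma)$ in degree $r+1$. If $r \ge 1$, then multiplication by $\theta_r$ on $\kk[\Sigma]/\langle\theta_1,\dots,\theta_{r-1}\rangle$ is injective in all degrees $\ge r$.
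\end{lem}

\begin{proof}
We claim that the Koszul homology $H_i(\theta_1,\dots,\theta_r;\kk[\Sigma])$ vanishes in degrees greater than $r$ for all $i \ge 1$. By the long exact sequences, it is enough to check this for the modules~\eqref{eq:filt}. The restrictions of $\theta_1,\dots,\theta_r$ to $\kk[x_i : i\in\sigma]$ span a space of dimension $\min(r,|\sigma|)$. If $|\sigma| \ge r$, they form a regular sequence and there is no higher homology. If $|\sigma| < r$, the $i$-th homology is $\bigwedge^i \kk^{r-|\sigma|}$, placed in degree $|\sigma|+i$, and it is zero unless $|\sigma|+i \le r$. This proves the claim.

Taking the Euler characteristic in degree $r+1$, we see that the dimension in question is the coefficient of $z^{r+1}$ in $(1-z)^r\Hilb(\kk[\Sigma])$. This coefficient is $f_r(\Sigma)$ by~\eqref{eq:coeff}. Finally, the kernel of $\theta_r$ in degree $j$ is a quotient of the part of degree $j+1$ of $H_1(\theta_1,\dots,\theta_r;\kk[\Sigma])$, which is zero for $j \ge r$.
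\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}: {\rm(a)} $\Longrightarrow$ {\rm(c)}]
Let $(\Delta,\Gamma)$ be any presentation of $\Psi$ on $[n]$. Apply Proposition~\ref{prop:hilb} to $J = I_\Delta$ and $I = I_\Gamma$, and keep the notation of its proof. By~\eqref{eq:coeff}, the numbers $h_1,\dots,h_t$ of the proposition are those of the theorem. So they are non-negative, and the sequences~\eqref{eq:ab} satisfy the equations of~(c) for $k \le t$.

By Lemma~\ref{lem:koszul}, multiplication by $\theta_t$ is injective on $A_k$ for all $k \ge t$. Hence $T_k = 0$ for $k \ge t$. Two more applications of the lemma give
\[
a_{t+1} = \dim_\kk (S/J_{(t)})_{t+1} = f_t(\Delta) \qquad\text{and}\qquad b_t = \dim_\kk (S/I_{(t-1)})_t = f_{t-1}(\Gamma) \, .
\]
Now redefine $a_k := f_{k-1}(\Delta)$ for $k \ge t+1$ and $b_k := f_{k-1}(\Gamma)$ for $k \ge t$. This changes neither $a_{t+1}$ nor $b_t$. So $(a_0,\dots,a_{t+1})$ and $(b_0,\dots,b_t)$ are still $M$-sequences, and the later terms obey the Kruskal--Katona inequalities. Moreover, $b_1 = a_1+1-h_1 \le n-t+1$. Therefore $(a_0,\dots,a_d)$ is $t$-admissible and $(b_0,\dots,b_d)$ is $(t-1)$-admissible. For $k>t$ we have $h_k = f_{k-1}(\Psi) = a_k - b_k \ge 0$, as required.
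\end{proof}

Together with Lemma~\ref{lem:greedy}, this completes the proof of Theorem~\ref{thm:depth}. Theorem~\ref{thm:CM} is the case $t=d$: a non-zero $h \ge 0$ corresponds to a vector $f \ge 0$ with $f_{d-1} = \sum_k h_k > 0$, and admissibility then involves only the inequalities with $\tp^k$.

\begin{ex}
Let $n=6$ and $f = (0,3,6,5)$. For $t=2$ we have $h = (0,3,3,5)$, and the recursion gives $b = (1,2,3,0)$. For $t=3$ we have $h = (0,3,0,2)$, and it gives $b = (1,1,1,-1)$. So the largest depth of a relative complex on $[6]$ with this $f$-vector is $2$, although the $h$-vector is non-negative.
\end{ex}

The same ideas show that the conditions of Proposition~\ref{prop:hilb} are sufficient.

\begin{cor}\label{cor:ideals}
Let $1 \le t \le n$, let $H : \Znn \to \Znn$ be a non-zero function with $H(0)=0$, and write $(1-z)^t\sum_k H(k)z^k = \sum_k h_kz^k$. The following are equivalent:
\begin{enumerate}[\rm (a)]
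\item $H$ is the Hilbert function of $I/J$ for homogeneous ideals $J \subset I \subsetneq S$ with $\depth I/J \ge t$;
\item All $h_k$ are non-negative, and the recursion of Theorem~\ref{thm:CM}{\rm(d)}, started with $a_1 := n-t$ and $b_1 := n-t+1-h_1$ and continued indefinitely, yields $b_k \ge 0$ for all $k \ge 1$.
\end{enumerate}
\end{cor}

\begin{proof}
The proof of Lemma~\ref{lem:greedy} applies to this recursion, with $\varepsilon_k = 1$ and $\tp^k(a_k)$ in the minimum for all $k$. Hence Proposition~\ref{prop:hilb} gives (a) $\Longrightarrow$ (b). It also follows that, under~(b), $a$ and $b$ are $M$-sequences that satisfy~\eqref{eq:key} for all $k \ge 1$.

Assume~(b) and put $P := \kk[x_1,\dots,x_{n-t+1}]$. Identify the set $\{v_1 < \dots < v_k\}$ with the monomial $x_{v_1}x_{v_2-1}\cdots x_{v_k-k+1}$. Then $1 \in F$ means that $x_1$ divides the monomial, and passing to $F+1$ raises all indices by one. By Macaulay's theorem (see~\cite[Sect.~4.2]{BH}), the families $C_k(b_k)$ form the set of standard monomials of a monomial ideal $I \subsetneq P$. Likewise, the sets $F+1$ with $F \in C_k(a_k)$, $k \ge 0$, are the standard monomials of a monomial ideal of $\kk[x_2,\dots,x_{n-t+1}]$. Let $J$ be its extension to $P$.

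Suppose that $x_1^ju \notin I$, where $u$ is a monomial not divisible by $x_1$. Then $u \notin I$, so $u \notin J$ by~\eqref{eq:key}, and thus $x_1^ju \notin J$. This shows that $J \subseteq I$. The variable $x_1$ is a non-zerodivisor on $I/J \subseteq P/J$, and
\[
(1-z)\Hilb(I/J) \ = \ \sum_k a_kz^k - (1-z)\sum_k b_kz^k \ = \ \sum_k h_kz^k \, .
\]
Extending both ideals to $S$ raises the depth by $t-1$ and divides the Hilbert series by $(1-z)^{t-1}$.
\end{proof}

\section{Fully Cohen--Macaulay presentations}\label{sec:fully}

Throughout this section $\Psi$ is a proper CM relative complex of dimension $d-1$ on $[n]$, and homology has coefficients in $\kk$. We use the following form of~\cite[Thm.~9]{CKS}.

\begin{prop}[Codenotti--Katth\"an--Sanyal]\label{prop:cone}
If $e \ge 0$ and $\Psi$ has a presentation $(\Delta,\Gamma)$ on $[n]$ with $\depth\kk[\Gamma] \ge d-e$, then $\Psi$ is fully CM on $[n+e]$.
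\end{prop}

The new presentation is $(\Gamma' \cup \Psi,\Gamma')$, where $\Gamma'$ is the $(d-1)$-skeleton of the $e$-fold cone over $\Gamma$.

\begin{proof}[Proof of Corollary~\ref{cor:one}]
By Theorem~\ref{thm:CM} and the construction in Section~\ref{sec:shifted}, the given $h$-vector is attained by a CM relative complex $(K_d(a),K_{d-1}(b))$ on $[n]$. By Proposition~\ref{prop:K}, the skeleton $K_{d-1}(b)_{\le d-1}$ is shellable of dimension $d-2$. As in the proof of (b) $\Longrightarrow$ (a), the face ring of $K_{d-1}(b)$ therefore has depth at least $d-1$. Now apply Proposition~\ref{prop:cone} with $e=1$.
\end{proof}

For Theorem~\ref{thm:vertices} we cannot change $\Psi$, only its presentation. Let $\Gamma_{\max}$ be the complex of all subsets of $[n]$ that contain no face of $\Psi$, and put $\Delta_{\max} := \Gamma_{\max} \cup \Psi$. A set that lies between two faces of $\Psi$ is a face of $\Psi$, so $(\Delta_{\max},\Gamma_{\max})$ is a presentation. The minimal non-faces of $\Gamma_{\max}$ are the minimal faces of $\Psi$. In particular, none of them is a non-face of $\Delta_{\max}$. For any other presentation $(\Delta,\Gamma)$ on $[n]$ we have $\Gamma \subsetneq \Gamma_{\max}$, and a minimal element of $\Gamma_{\max}\setminus\Gamma$ is a minimal non-face of both $\Delta$ and $\Gamma$. Conjecture~2 of~\cite{CKS}, which concerns presentations without common minimal non-faces, therefore asserts that $\depth\kk[\Gamma_{\max}] \ge d-1$. The next proposition proves it for $d \le 3$.

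\begin{prop}\label{prop:two}
We have $\depth\kk[\Gamma_{\max}] \ge \min(2,d-1)$.
\end{prop}

\begin{proof}
Write $(\Delta,\Gamma)$ for $(\Delta_{\max},\Gamma_{\max})$. By the relative version of Reisner's criterion (see~\cite[Sect.~III.7]{Sta96} or~\cite{AS16}),
\begin{equation}\label{eq:reisner}
\tH_i(\lk_\Delta\sigma,\lk_\Gamma\sigma) \ = \ 0 \qquad \text{for } \sigma \in \Delta \text{ and } i < d-1-|\sigma| .
\end{equation}
Note that $\tH_0(\Sigma,\{\emptyset\}) \neq 0$ for every complex $\Sigma$ that has a vertex.

For $d=1$ there is nothing to prove. If $d \ge 2$, then~\eqref{eq:reisner} with $\sigma = \emptyset$ shows that every connected component of $\Delta$ contains a vertex of $\Gamma$. In particular, $\Gamma$ has a vertex and $\depth\kk[\Gamma] \ge 1$.

Let $d \ge 3$. Then $\tH_1(\Delta,\Gamma)=0$, so distinct components of $\Gamma$ lie in distinct components of $\Delta$. But two vertices from distinct components of $\Gamma$ would form a minimal non-face of $\Gamma$, and hence an edge of $\Delta$. Thus $\Gamma$ is connected, and so is $\Delta$. If $\Gamma$ were a single vertex $v$, then $\lk_\Gamma v = \{\emptyset\}$ while $\lk_\Delta v$ has a vertex, contradicting~\eqref{eq:reisner} for $\sigma = \{v\}$ and $i=0$. So $\Gamma$ is connected and has an edge. By Hochster's formula for local cohomology~\cite[Thm.~5.3.8]{BH}, this means that $\depth\kk[\Gamma] \ge 2$.
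\end{proof}

It may be surprising that the constant $2$ cannot be improved, however large $d$ is. Our examples are built around clique complexes of powers of cycles. The homotopy types of these were determined by Adamaszek~\cite{Ada13}; we only need a winding number.

\begin{prop}\label{prop:circle}
Let $d \ge 4$ and $n = 6d-17$. There is a proper shellable relative complex $\Psi$ of dimension $d-1$ on $[n]$ such that $\tH_1(\Gamma) \ne 0$, over every field, for every presentation $(\Delta,\Gamma)$ of $\Psi$ on $[n]$.
\end{prop}

\begin{proof}
Put $m := d-3$, so that $n = 6m+1$, and identify the ground set with $\Z/n\Z$. Call a pair of elements \emph{short} if their cyclic distance is at most $2m$, and \emph{long} otherwise. A long pair can be written uniquely as $\rho = \{x,x+\ell\}$ with $2m < \ell \le 3m$. Define
\[
\sigma_\rho \ := \ \{x\} \ \cup \ \{x+m,\ x+m+1,\ \dots,\ x+2m\} \ \cup \ \{x+\ell\} \, .
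\]
This set has $m+3 = d$ elements. Since $\ell - m \le 2m$, the only long pair contained in it is $\rho$. Let $\Psi$ be the family of all $\tau$ with $\rho \subseteq \tau \subseteq \sigma_\rho$ for some long pair $\rho$. Equivalently, $\Psi$ is the complex generated by the sets $\sigma_\rho$, with the subcomplex of faces that contain no long pair removed. So $\Psi$ is a proper relative complex. Each of its faces lies in exactly one facet, and hence every order of the facets is a shelling, with $R(\sigma_\rho) = \rho$.

Let $(\Delta,\Gamma)$ be a presentation on the given ground set. All long pairs belong to $\Psi$, so all edges of $\Gamma$ are short. Each pair $\{y,y+1\}$ is short and lies in some $\sigma_\rho$, as one sees by taking $x = y-m$. It is thus a face of $\Delta$ but not of $\Psi$. So $\Gamma$ contains the cycle $0,1,\dots,n-1,0$.

Represent the vertices by $0,\dots,n-1$. For an oriented edge $(x,y)$ of $\Gamma$, let $\delta(x,y)$ be the integer in $[-2m,2m]$ that is congruent to $y-x$ modulo $n$, and put
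\[
w(x,y) \ := \ \frac{\delta(x,y) - (y-x)}{n} \ \in \ \Z \, .
\]
The sum of $\delta$ around a triangle of $\Gamma$ is a multiple of $n$ of absolute value at most $6m < n$, so it is zero. Hence $w$ is an integral $1$-cocycle on $\Gamma$. Its value on the cycle above is $1$, so this cycle is not a boundary over any field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertices}]
Since $d - \min(2,d-1) = \max(1,d-2)$, the first assertion follows from Propositions~\ref{prop:cone} and~\ref{prop:two}. For $d \le 3$, the second assertion follows from Example~\ref{ex:top}, whose facets form a shelling in any order.

Let $d \ge 4$ and let $\Psi$ be as in Proposition~\ref{prop:circle}. Suppose that $(\Delta',\Gamma')$ is a presentation of $\Psi$ on $[n+s]$ in which $\Gamma'$ is CM of dimension $d-1$. The subcomplexes induced on $[n]$ again form a presentation of $\Psi$, so $\tH_1(\Gamma' \cap 2^{[n]}) \ne 0$. By Hochster's formula for Betti numbers~\cite[Thm.~5.5.1]{BH}, the projective dimension of $\kk[\Gamma']$ over $\kk[x_1,\dots,x_{n+s}]$ is at least $n-2$. By the Auslander--Buchsbaum formula it equals $n+s-d$. Hence $s \ge d-2$.
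\end{proof}

The same two formulas show that $\depth\kk[\Gamma_{\max}] \le 2$ for the complexes of Proposition~\ref{prop:circle}. So~\cite[Conj.~2]{CKS} fails for every $d \ge 4$. The case $d=4$ is easy to picture.

\begin{ex}
On the ground set $\Z/7\Z$, let $\Delta$ be generated by the seven tetrahedra $\{x,x+1,x+2,x+3\}$, and let $\Gamma$ be the M\"obius strip with the triangles $\{x,x+1,x+2\}$. Then $\Psi = (\Delta,\Gamma)$ is shellable with $h(\Psi) = (0,0,7,0,0)$. It is fully CM on a ground set with nine elements, but not on one with eight.
\end{ex}

\end{document}
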